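\documentclass{amsart}
\usepackage{amssymb, amsthm, mathrsfs}

\newtheorem{MainThm}{Theorem}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{Notation}{Notation}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbf{G}_{m}}
\newcommand{\Ga}{\mathbf{G}_{a}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\RG}{R\mathbf{\Gamma}}
\newcommand{\RHom}{R\mathbf{Hom}}
\newcommand{\SD}{\mathrm{SD}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\et}{\mathrm{et}}
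\newcommand{\proet}{\mathrm{proet}}
\newcommand{\fppf}{\mathrm{fppf}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\indrat}{\mathrm{indrat}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Cone}{Cone}

\title[Duality for curves over arbitrary test schemes]
{Duality for cohomology of curves with coefficients in $1$-motives over arbitrary test schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11G10; Secondary: 14F20, 14L15}
\keywords{N\'eron models; $1$-motives; duality; Tate--Shafarevich groups}

\begin{document}

\begin{abstract}
Suzuki's duality for N\'eron models of abelian varieties, on a curve over a perfect field of positive characteristic, concerns sheaves on ind-rational algebras. We extend it to all schemes over the base field and to N\'eron models of arbitrary $1$-motives. The main step is to show that the higher direct images of the N\'eron model of an abelian variety are torsion over every test scheme, however singular. This makes the Tate--Shafarevich functor an ind-scheme, with its nilpotents, and verifies a hypothesis of Milne. For tori, a uniquely divisible part of the cohomology has to be removed. We prove that otherwise no trace morphism exists.
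\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Aim of the paper}
Fix a perfect field $k$ of characteristic $p>0$ and a proper smooth geometrically connected curve $X/k$ with function field $K$. For an abelian variety $A/K$, write $\cA$ for its N\'eron model and $\cA_0$ for the identity component. The main theorem of Suzuki's paper \cite[Thm.~3.4.1]{Suz20} is a canonical distinguished triangle
\begin{equation}\label{eq:Suzuki}
V[-1]\to \RG(X,\cA_0^\vee)^{\SD\SD}\to \RG(X,\cA)^{\SD}\to V.
\end{equation}
Its terms are complexes of sheaves on ind-rational $k$-algebras, that is, filtered unions of finite products of perfect fields. Here $\SD=\RHom(-,\Z)$ is the Serre dual, and $V$ is the ind-profinite \'etale $k$-group
\begin{equation}\label{eq:V}
V=\Bigl(\varprojlim_n H^1(X_{\bar k},\cA_0^\vee)[n]\Bigr)\otimes\Q .
\end{equation}
We remove two restrictions from this theorem.

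The first is on test schemes. The finite flat duality of Artin and Milne \cite{AM76} describes the cohomology of $X_S=X\times_kS$ for all perfect $k$-schemes $S$, whereas \eqref{eq:Suzuki} essentially sees only fields. The passage from fields to schemes is not formal. On singular schemes, torsors under abelian schemes can have infinite order \cite[XIII]{Ray70}, and so can classes in $H^2(-,\Gm)$ \cite{Gro68}. For instance, Milne assumes in \cite[III, Thm.~11.6]{Mil06} that the second direct image of $\cA$ on the perfect site has no connected part, and \cite[\S3.4]{Suz20} verifies this only birationally.

The second is on coefficients. N\'eron models of $1$-motives and their local duality were developed in \cite{Suz19}, and \S1.3 of that paper poses the problem of extending the global duality to them. Duality theorems for $1$-motives over global fields are in \cite{HS05,GA09}, and \cite[\S2]{GS22} treats N\'eron models of tori and lattices when $k$ is finite.

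We prove \eqref{eq:Suzuki} for all $1$-motives and all $k$-schemes. The theorem of \cite{Suz20} and the local duality of \cite{Suz19} are inputs to the proof and are not reproved.

\subsection{Statement of the main theorems}\label{sec:statement}
Let $k_{\fppf}$ and $k_{\proet}$ be the category of all affine $k$-schemes with the fppf and the pro-\'etale topology. The superscripts $\perf$ and $\indrat$ indicate the subcategories of perfect schemes and of spectra of ind-rational algebras. For a complex $\cF$ on the big fppf site of $X$, let $\RG(X,\cF)$ be the sheafification of $S\mapsto R\Gamma(X_S,\cF)$ on the site under discussion, and let $\bH^i(X,\cF)$ be its cohomology sheaves. For a complex of sheaves $E$, put
\[
E^\circ=\Cone\bigl(E\to\tau_{\ge2}(E\otimes\Q)\bigr)[-1].
\]
Thus $E^\circ$ and $E$ agree modulo every positive integer, and $E^\circ=E$ exactly when $H^iE$ is torsion for $i\ge2$.

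Let $j\colon U\hookrightarrow X$ be a dense open subscheme. Let $M=[Y\to G]$ be a $1$-motive over $U$ with dual $M^\vee$. So $Y$ is a lattice in degree $-1$, and $G$ is an extension of an abelian scheme $A$ by a torus $T$. The N\'eron model and the connected N\'eron model of $M$ are defined in \cite{Suz19}, on the smooth site of $X$, by
\[
\cN(M)=\tau_{\le0}Rj_*M,\qquad \cN_0(M)=[j_!Y\to\cG_0],
\]
where $\cG_0$ is the identity component of $\cG=j_*G$. Both are represented by complexes of smooth group schemes. For $M=A$ they are $\cA$ and $\cA_0$.

\begin{MainThm}\label{thm:duality}
On the site $k_{\proet}$, put
\[
C=\RG(X,\cN(M))^\circ,\qquad D=\RG(X,\cN_0(M^\vee))^\circ .
\]
The Poincar\'e biextension and the degree of line bundles induce a canonical pairing $D\otimes^LC\to\Z$, and there is a canonical distinguished triangle
\[
V[-1]\to D^{\SD\SD}\to C^{\SD}\to V,
\]
where $V$ is the group \eqref{eq:V} for the abelian part $A$ of $M$. The same holds on $k^{\perf}_{\proet}$ and $k^{\indrat}_{\proet}$, compatibly with restriction. The symbol $\circ$ may be omitted on all three sites if $M=A$, and on $k^{\indrat}_{\proet}$ for every $M$.
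\end{MainThm}

In particular, \eqref{eq:Suzuki} holds unchanged over all $k$-schemes. The toric and lattice parts contribute nothing to the error term. The theorem rests on the following description of the cohomology sheaves.

\begin{MainThm}\label{thm:rep}
Let $A/K$ be an abelian variety. The following hold for $\cA$, and likewise for $\cA_0$.
\begin{enumerate}
\item For every $k$-scheme $S$ and $i\ge1$, every class in $H^i(X_S,\cA)$ is torsion \'etale locally on $S$.
\item On $k^{\perf}_{\et}$, each $\bH^i(X,\cA)$ is represented by the perfection of a smooth group scheme, namely the one that represents it on ind-rational algebras. In particular, $\bH^2(X,\cA)$ is \'etale, so Milne's hypothesis holds.
\item On $k_{\fppf}$, the sheaf $\bH^1(X,\cA)$ is an extension of a smooth affine algebraic group with unipotent identity component by a direct sum, over all primes $l$, of $l$-divisible groups. The sheaf $\bH^2(X,\cA)$ is an \'etale group scheme, and $\bH^i(X,\cA)=0$ for $i\ge3$.
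\end{enumerate}
\end{MainThm}

Part (3) supplies the infinitesimal structure of Suzuki's Tate--Shafarevich scheme; compare the enlarged formal Brauer group of \cite{AM77}. It uses the representability theorem of Bragg and Olsson \cite{BO} for finite flat coefficients, which is needed nowhere else in this paper.

One would like to have Theorem \ref{thm:duality} without $\circ$ for every $M$. This fails already for $M=\Z[1]$, because the pairing does not extend to the unmodified complexes.

\begin{MainThm}\label{thm:notrace}
For every $X$, there is no morphism $\RG(X,\Gm)[1]\to\Z$ on $k_{\proet}$ or on $k^{\perf}_{\proet}$ that induces the degree map on $H^0$.
\end{MainThm}

We also settle a question raised in \cite[Rmk.~3.4.2]{Suz20}: the connected part and the divisible part of the Tate--Shafarevich scheme can intersect non-trivially (Proposition \ref{prop:mix}).

\subsection{Outline of proof}
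For Theorem \ref{thm:rep}(1), first let $S$ be normal. The sheaf of rational sections of $\cA$ on $X_S$ is rationally acyclic, so it suffices to understand its quotient by $\cA$. After a finite cover of $X$ and an isogeny, $A$ is the product of a constant variety and a variety with no constant factor. By a rigidity argument, the quotient comes from $S$ for the first factor and vanishes for the second. Conductor squares then give the case of general $S$.

Cohomology modulo $n$ is shown to be algebraic by factoring multiplication by $n$ into a finite flat isogeny, an \'etale map and birational maps. Together with the first step, this proves the rest of Theorem \ref{thm:rep}.

For $1$-motives, we compute the cone of the duality morphism over ind-rational algebras by means of the weight filtration. Over perfect schemes, the pairing is obtained by showing that an obstruction vanishes. A comparison of Serre duals then carries the triangle from ind-rational algebras to perfect schemes, and from there to all schemes.

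\subsection{Organization}
The comparison of sites is in \S\ref{sec:sites}. Theorem \ref{thm:rep} is proved in \S\ref{sec:cohom} and Theorem \ref{thm:duality} in \S\ref{sec:duality}. The two counterexamples are in \S\ref{sec:more}.

\begin{Notation}
Groups are commutative, and universes are fixed as in \cite{Suz20}. Derived categories carry their usual enhancements, so that cones are functorial. We write $E_\Q=E\otimes\Q$ and $E/n=E\otimes^L\Z/n\Z$. Pontryagin duals are denoted by $\PD$. An object is \emph{negligible} if a positive integer kills it. It is an \emph{isogeny factor} of $E'$ if multiplication by some positive integer on it factors through $E'$. A torsion \'etale group $H$ is of \emph{cofinite type} if all $H[n]$ are finite.

A sheaf on $k_{\fppf}$ is \emph{algebraic} if it is represented by a group scheme of finite type. On the perfect and ind-rational sites, the word means the perfection of such a group. Algebraic sheaves are stable under kernels, cokernels and extensions. A complex is algebraic if its cohomology sheaves are. For complexes of smooth group schemes we identify fppf and \'etale cohomology.
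\end{Notation}

\section{Site-theoretic foundations}\label{sec:sites}

\subsection{Sheaves of rational vector spaces on a product}

\begin{Prop}\label{prop:Q}
Let $P$ be a smooth geometrically connected variety over $k$, let $S$ be a $k$-scheme of finite type, and let $\pi\colon P\times S\to S$ be the projection. Then $\cQ\to R\pi_*\pi^*\cQ$ is an isomorphism for every sheaf $\cQ$ of $\Q$-vector spaces on $S_{\et}$.
\end{Prop}

\begin{proof}
Let $c(\cQ)$ be the cone. The functor $c$ takes short exact sequences to triangles and commutes with filtered colimits.

Let $\iota\colon s\to S$ be a geometric point, $\iota'\colon P_s\to P\times S$ its base change, and $\Lambda$ a $\Q$-vector space. Smooth base change for sheaves of sets \cite[XVI, 1.1]{SGA4} gives $\pi^*\iota_*\Lambda=\iota'_*\Lambda$. The constant sheaf $\Lambda$ has no higher cohomology on a normal noetherian scheme, since it is the derived direct image of its restriction to the generic points. Hence $\iota'_*\Lambda=R\iota'_*\Lambda$ and $R\Gamma(P_s,\Lambda)=\Lambda$. So $c(\iota_*\Lambda)=0$.

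Suppose that $c(\cQ)$ lies in degrees $\ge m$ for all $\cQ$; this is true for $m=-1$. A constructible $\cQ$ embeds in a finite sum $\mathcal I$ of sheaves $\iota_*\Lambda$, taken at the generic points of a stratification. Then $c(\cQ)=c(\mathcal I/\cQ)[-1]$ lies in degrees $\ge m+1$. Every sheaf is a filtered colimit of constructible ones \cite[IX, \S2]{SGA4}, so this bound holds for all $\cQ$. By induction $c=0$.
\end{proof}

Passing to the limit gives $R\Gamma(P\times S,\Q)=R\Gamma(S,\Q)$ for every affine $k$-scheme $S$.

\subsection{Serre duals on the perfect site}
Let $r\colon D(k^{\perf}_{\proet})\to D(k^{\indrat}_{\proet})$ be restriction. An ind-\'etale algebra over an ind-rational algebra is ind-rational. Hence $r$ is exact and commutes with sheafification, limits, colimits and tensor products. It is fully faithful on algebraic sheaves. For these properties of ind-rational algebras, see \cite[\S2.3]{Suz20}.

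Let $\sD\subset D(k^{\perf}_{\proet})$ be the thick subcategory generated by the algebraic sheaves, the finitely generated \'etale groups and the torsion \'etale groups of cofinite type.

Let $\sE$ consist of the complexes pulled back from the small pro-\'etale site of $\Spec k$. Pullback from the small site is exact. Its right adjoint is restriction, which is also exact, and pullback followed by restriction is the identity. So $\sE$ is thick, and its objects are the pullbacks of their restrictions to the small site. The same applies to the ind-rational site. Therefore $r$ is fully faithful on $\sE$. \'Etale and ind-profinite \'etale groups belong to $\sE$.

\begin{Prop}\label{prop:SD}
Let $E\in\sD$.
\begin{enumerate}
\item The natural comparison maps identify $r(E^{\SD})$ with $(rE)^{\SD}$ and $r(E^{\SD\SD})$ with $(rE)^{\SD\SD}$.
\item The complexes $E^{\SD}/n$ and $E^{\SD\SD}/n$ are algebraic for all $n\ge1$.
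\item The complexes $(E^{\SD})_\Q$ and $(E^{\SD\SD})_\Q$ belong to $\sE$.
\end{enumerate}
\end{Prop}

\begin{proof}
It suffices to treat generators. Finitely generated \'etale groups are locally constant, so this case is clear. There remain $\Ga$, a semi-abelian variety $B$, and a torsion \'etale group $H$ of cofinite type. With $\Pi$ denoting a profinite \'etale group, we claim that
\begin{equation}\label{eq:table}
\begin{aligned}
\Ga^{\SD}&=\Ga[-2], & B^{\SD}&=\bigl(\varinjlim_n B[n]^{\PD}\bigr)[-2],\\
H^{\SD}&=H^{\PD}[-1], & \Pi^{\SD}&=\Pi^{\PD}[-1].
\end{aligned}
\end{equation}

We use the Breen--Deligne resolution \cite[Thm.~4.5]{Sch19}: an abelian sheaf $F$ has a functorial resolution by finite sums of sheaves $\Z[F^m]$. Let $F$ be a quasi-compact perfect group scheme, $\Lambda$ a constant sheaf and $S$ perfect affine. The resolution computes $R\Hom_S(F,\Lambda)$ from the groups $H^i(F^m\times S,\Lambda)$. These are the same in the \'etale and pro-\'etale topologies \cite[Cor.~5.1.6]{BS15}. Consequently $R\Hom_S(F,\Lambda)$ is the same in both topologies, commutes with filtered colimits in $\Lambda$, and turns cofiltered limits of affine groups $F$ into colimits.

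This gives the formula for $\Pi$ from the finite case. It also reduces the formula for $\Ga$ to Breen's theorem on the perfect \'etale site (\cite{Bre81}, \cite[III, Thm.~0.14]{Mil06}), where the isomorphism is defined by the Artin--Schreier extension.

By Proposition \ref{prop:Q} for $P=B^m$, the map $B\to0$ induces an isomorphism on $\RHom(-,\Q)$. So $B^{\SD}$ is torsion, and
\[
B^{\SD}=\varinjlim_n\,(B^{\SD}/n)[-1]=\varinjlim_n B[n]^{\SD}[-1],
\]
as claimed. Finally, $H^{\SD}=R\varprojlim_n H[n]^{\PD}[-1]$. The transition maps are surjective, so the higher limits vanish in the pro-\'etale topology. This proves \eqref{eq:table}, and (2) and (3) follow.

The formulas \eqref{eq:table} also hold on the ind-rational site \cite[Prop.~(2.4.1)]{Suz14}. On both sites they come from the Artin--Schreier extension and from limits and colimits of duals of finite groups. They are therefore compatible with $r$, which proves (1).
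\end{proof}

\subsection{Change of sites}
A pairing $D\otimes^LC\to\Z$ gives a morphism $C\to D^{\SD}$. Its Serre dual $D^{\SD\SD}\to C^{\SD}$ will be called the \emph{duality morphism}.

\begin{Prop}\label{prop:transfer}
Let $C,D\in\sD$ be equipped with a pairing $D\otimes^LC\to\Z$. Suppose that the cone of the duality morphism for $rC$ and $rD$ is identified with $rV$, where $V\in\sE$ is uniquely divisible. Then this identification extends uniquely to an isomorphism of $\Cone(D^{\SD\SD}\to C^{\SD})$ with $V$.
\end{Prop}

\begin{proof}
Call the last cone $W$. By Proposition \ref{prop:SD}, we have $rW=rV$, and $W/n$ is algebraic. Since $r(W/n)=0$, we get $W/n=0$ for all $n$. Hence $W=W_\Q$, which belongs to $\sE$. Now use that $r$ is fully faithful on $\sE$.
\end{proof}

Let $r'$ be restriction from $k_{\proet}$ to $k^{\perf}_{\proet}$. For a sheaf $F$ on the latter site, put $(\rho F)(S)=F(S^{\perf})$.

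\begin{Prop}\label{prop:rho}
The functors $r'$ and $\rho$ are exact, $\rho$ is right adjoint to $r'$, and $r'\rho=\mathrm{id}$. The functor $\rho$ preserves \'etale and ind-profinite \'etale groups. For every $E\in D(k_{\proet})$,
\[
E^{\SD}=\rho\bigl((r'E)^{\SD}\bigr),\qquad E^{\SD\SD}=\rho\bigl((r'E)^{\SD\SD}\bigr).
\]
\end{Prop}

\begin{proof}
Perfection is right adjoint to the inclusion of perfect schemes. It identifies the ind-\'etale coverings of $S$ with those of $S^{\perf}$. This gives the first two sentences. As $r'$ commutes with tensor products, adjunction gives $\RHom(E,\rho F)=\rho\RHom(r'E,F)$. Take $F=\Z$ and apply this twice.
\end{proof}

\section{Cohomology of N\'eron models over arbitrary test schemes}\label{sec:cohom}

In this section $A$ is an abelian variety over $K$. We use the following results of \cite[Prop.~3.2.2, Thm.~3.4.1]{Suz20}, which hold for $\cA_0$ as well.
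\begin{itemize}
\item[(S1)] The functor $\Res_{X/k}\cA$ is a group scheme locally of finite type with finitely generated component group.
\item[(S2)] On $k^{\indrat}_{\proet}$, the sheaf $\bH^1(X,\cA)$ is an extension of a torsion \'etale group of cofinite type by a connected unipotent algebraic sheaf. Its divisible part is \'etale, and the quotient by that part is algebraic. The sheaf $\bH^2(X,\cA)$ is torsion \'etale of cofinite type, and $\bH^i(X,\cA)=0$ for $i\ge3$.
\end{itemize}

\subsection{Higher direct images are torsion}

\begin{Prop}\label{prop:torsion}
Let $S$ be an affine $k$-scheme of finite type and $\pi\colon X_S\to S$ the projection. Then $R^i\pi_*\cA_\Q=0$ on $S_{\et}$ for all $i\ge1$.
\end{Prop}

We begin with some reductions. N\'eron models commute with \'etale base change, so we may assume $k=\bar k$. The assertion passes to products and to isogeny factors. Let $K'/K$ be finite separable, with corresponding curve $X'$. Then $A$ is an isogeny factor of $\Res_{K'/K}A_{K'}$, whose N\'eron model is the direct image of a N\'eron model under the finite map $X'\to X$. So we may replace $K$ by $K'$. By Poincar\'e reducibility over $\bar K$, we are left with two cases:
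\begin{itemize}
\item[(I)] $A=B_K$ for an abelian variety $B/k$;
\item[(II)] $\Hom(B_{\bar K},A_{\bar K})=0$ for every abelian variety $B/k$.
\end{itemize}

For normal $S$, let $\cR\supset\cA$ be the sheaf of rational sections of $\cA$ on $(X_S)_{\et}$. In case (I), let $\cR_S\supset B$ be the sheaf of rational maps to $B$ on $S_{\et}$.

\begin{Lem}\label{lem:rigid}
Let $S$ be normal. In case {\rm(I)}, the natural map $\pi^*(\cR_S/B)\to\cR/\cA$ is an isomorphism. In case {\rm(II)}, we have $\cR=\cA$.
\end{Lem}

\begin{proof}
We may assume that $S$ is connected, and it is enough to consider stalks at closed points. By \cite[Thm.~4.1]{dJ96}, choose a projective, surjective, generically finite map $\tilde S\to S$ with $\tilde S$ smooth and connected. Let $Z$ be connected and \'etale over $X_S$, let $z\in Z$ be a closed point over $(x,s)$, and let $a\in\cR(Z)$.

The scheme $\tilde Z=Z\times_S\tilde S$ is smooth over $X$, and each of its components dominates $Z$. A rational map from a smooth variety to an abelian variety is a morphism. By this and the N\'eron mapping property, the pullback of $a$ extends to $\tilde a\colon\tilde Z\to\cA$. The fiber of $\tilde Z$ over $z$ is $\tilde S_s$. We have the following criterion:
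\begin{equation}\label{eq:criterion}
\text{if $\tilde a(\{z\}\times\tilde S_s)$ is finite, then $a$ is regular at $z$.}
\end{equation}
Indeed, the closure of the graph of $a$ is the image of $\tilde Z$ in $Z\times_X\cA$. It is proper and birational over the normal scheme $Z$. If its fiber over $z$ is finite, then it maps isomorphically to $Z$ near $z$ by Zariski's main theorem.

In case (II), take a morphism $\Gamma\to\tilde S_s$ from a smooth proper connected curve. Let $Z_s$ be the component of $Z\times_Ss$ containing $z$; it is \'etale over $X$. The map $Z_s\times\Gamma\to\cA$ given by $\tilde a$ is constant along $\Gamma$ over the generic point of $Z_s$, by (II) for the Jacobian of $\Gamma$. Since $\cA$ is separated, the same is true over $z$. Thus $\tilde a$ contracts every curve in the projective scheme $\{z\}\times\tilde S_s$, and \eqref{eq:criterion} applies.

In case (I), put $S'=Z\times_Xx$, which is \'etale over $S$ and contains $z$. As $Z$ is normal and $B$ is proper, $a$ is defined at the generic points of the divisor $S'$. Let $b\in\cR_S(S')$ be its restriction. The extension of $b$ to $S'\times_S\tilde S$ is the restriction of $\tilde a$, because the two agree at the generic points. Now consider $a-b$ on the \'etale neighborhood $Z\times_SS'$ of $z$. After pullback to $\tilde S$, it vanishes on the fiber over $(z,z)$. By \eqref{eq:criterion}, it is regular at $(z,z)$. This proves surjectivity on stalks.

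For injectivity, suppose that the pullback of a germ $b$ of $\cR_S$ is regular near $(x,s)$. Restricting to $\{x\}\times S$ shows that $b$ is regular near $s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:torsion}]
First let $S$ be normal. The sheaf $\cR$ is a direct image from the generic points, and Galois cohomology in positive degrees is torsion. So $R^i\pi_*\cR_\Q=0$ for $i\ge1$. This settles case (II). In case (I), Lemma \ref{lem:rigid} and Proposition \ref{prop:Q} give
\[
R\pi_*(\cR/\cA)_\Q=(\cR_S/B)_\Q.
\]
The sheaf $\pi_*\cR_\Q$ surjects onto this sheaf, since it contains $(\cR_S)_\Q$. The long exact sequence settles case (I).

For general $S$, use induction on $\dim S$. Under a square-zero thickening, $\cA$ changes by a quasi-coherent sheaf, which is killed by $p$. So we may assume that $S$ is reduced. Let $S^\nu$ be the normalization, and let $S_1\subset S$ and $S_2\subset S^\nu$ be the conductor subschemes. Omitting direct images under finite maps, we have an exact sequence on $(X_S)_{\et}$:
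\[
0\to\cA_{X_S}\to\cA_{X_{S^\nu}}\oplus\cA_{X_{S_1}}\to\cA_{X_{S_2}}\to0 .
\]
It is left exact because $X_S$ is the pushout of the conductor square. It is right exact by smoothness of $\cA$ and Hensel's lemma.

The proposition holds for $S^\nu$, and for $S_1$ and $S_2$ by induction. So it holds for $S$ in degrees $i\ge2$. For $i=1$, put $H=\Res_{X/k}\cA$. It suffices to show that a point of $H$ over a quotient of a strictly henselian ring lifts to that ring after multiplication by a positive integer. By (S1), $H_{\red}$ is a smooth group and $H/H_{\red}$ is finite infinitesimal. So a fixed power of $p$ carries the point into $H_{\red}$, where it lifts.
\end{proof}

Cohomology with coefficients in $\cA$ commutes with cofiltered limits of affine test schemes, and $(\cA_0)_\Q=\cA_\Q$. This proves Theorem \ref{thm:rep}(1).

\subsection{Cohomology modulo $n$}
In this subsection the site is either $k^{\perf}_{\et}$ or $k_{\fppf}$. For a finite flat group scheme $N/X$, the sheaves $\bH^i(X,N)$ are algebraic. On the perfect site this is due to Artin and Milne \cite{AM76}, and there the sheaves vanish for $i>2$. On the fppf site it is a case of \cite[Cor.~1.6]{BO}.

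\begin{Prop}\label{prop:isogeny}
Let $u\colon\cG\to\cH$ be a homomorphism of smooth separated group schemes of finite type over $X$. Suppose that $u_K$ is surjective with finite kernel. Then $\RG(X,\Cone(u))$ is algebraic. On the perfect site it is also bounded.
\end{Prop}

\begin{proof}
Call $u$ \emph{good} if the conclusion holds. If two of $u$, $v$, $vu$ are good, then so is the third. Given a dense open $j\colon U\hookrightarrow X$ with reduced complement $\Delta$, let $\cG(m)$ be the $m$-fold dilatation of $\cG$ along the zero section over $\Delta$ \cite[3.2]{BLR90}. It is smooth, separated and of finite type. Its points on a flat $X$-scheme are the points of $\cG$ that vanish modulo $m\Delta$.

\emph{Step 1: $u_K$ is an isomorphism.} Choose $U$ such that $u_U$ is an isomorphism. We first check that $u_U^{-1}$ extends to $\cH(m)\to\cG$ for large $m$. Let $t$ be a uniformizer at a point of $\Delta$. Choose finitely many coordinates on an affine neighborhood of the zero section of $\cG$, vanishing on that section. They pull back to fractions $a/b$, where $a$ and $b$ are regular along the zero section of $\cH$, with $a(0)=0$ and $b(0)$ a unit times some $t^e$. For $m>e$, along the special fiber of $\cH(m)$, the function $a$ is divisible by $t^m$ and $b$ is a unit times $t^e$. So $a/b$ is regular there, as required.

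For any $S$, we now have inclusions $\cH(m)\subset\cG\subset\cH$ on $(X_S)_{\et}$, because \'etale $X_S$-schemes are flat over $X$. Therefore
\[
\cH/\cG=\Coker\bigl(\cG/\cG(m)\to\cH/\cH(m)\bigr).
\]
By smoothness, the two sheaves on the right are the direct images of $\cG$ and $\cH$ from $m\Delta\times S$, which is finite over $S$. Hence $\RG(X,\Cone(u))$ is the cokernel of the homomorphism of algebraic groups $\Res_{m\Delta/k}\cG\to\Res_{m\Delta/k}\cH$, placed in degree zero.

\emph{Step 2: $u_K$ is \'etale.} Choose $U$ such that $u_U$ is finite \'etale and surjective, with kernel $N$. At a place above $\Delta$, none of the finitely many non-zero points of $N(\bar K)$ is congruent to zero to arbitrarily high order. So for large $m$ the closure of $N$ in $\cG(m)$ is $j_!N$. The quotient $\cG(m)/j_!N$ is a smooth separated group scheme of finite type \cite[Thm.~4.C]{Ana73}. The quotient map is good: by proper base change, the sheaves $\bH^i(X,j_!N)$ are finite \'etale and vanish for $i>2$. The maps $\cG(m)\to\cG$ and $\cG(m)/j_!N\to\cH$ are good by Step 1. So $u$ is good.

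\emph{Step 3: the general case.} Let $N\subset\cG$ be the closure of the identity component of the kernel of $u_K$. It is flat and lies in the kernel of a power of Frobenius, so it is finite flat. Thus $\cG\to\cG/N$ is good by the results recalled above. The map $\cG/N\to\cH$ is good by Step 2.
\end{proof}

\subsection{Representability}

\begin{proof}[Proof of Theorem \ref{thm:rep}(2) and (3)]
We treat $\cA$; the argument for $\cA_0$ is identical. On either site, write $H^i=\bH^i(X,\cA)$. There are exact sequences
\[
0\to H^i/nH^i\to H^i\bigl(\RG(X,\cA)/n\bigr)\to H^{i+1}[n]\to0,
\]
whose middle terms are algebraic by Proposition \ref{prop:isogeny}. By (S1), $H^0/nH^0$ is algebraic. For $i\ge1$, the sheaf $H^i$ is torsion by part (1).

Algebraic sheaves killed by some positive integer form an artinian abelian category. By \cite[\S2.1]{Suz20}, the following therefore holds for a torsion sheaf $H$ all of whose subsheaves $H[n]$ are algebraic: each $H/nH$ is algebraic, and so is each primary component of $H/H_{\dv}$. Induction on $i$, as in \cite[Prop.~3.2.3]{Suz20}, now shows that $H^i[n]$ is algebraic for all $i,n\ge1$.

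On $k^{\perf}_{\et}$, the algebraic sheaves $H^i[n]$ and the maps between them are determined by their restrictions to ind-rational algebras. Their union $H^i$ is therefore the group described in (S2). This proves (2).

Now work on $k_{\fppf}$. We may assume $k=\bar k$. Then $H^i(k)=H^i(X,\cA)$ is described by (S2). Two observations will be used.
\begin{itemize}
\item[(a)] An fppf covering of an Artin local $k$-algebra $R$ with residue field $k$ is refined by a finite flat local $R$-algebra $R'$.
\item[(b)] For a square-zero thickening $S_0\subset S$ of affine schemes, the map $H^i(X_S,\cA)\to H^i(X_{S_0},\cA)$ is surjective for $i=1$ and bijective for $i\ge2$. Indeed, quasi-coherent sheaves on $X_S$ have no cohomology in degrees $\ge2$.
\end{itemize}
For $i\ge2$, they give $H^i(k[\varepsilon])=H^i(k)$. So $H^i[n]$ is \'etale. This proves the assertions for $i\ge2$.

The group $H^1_{\dv}(k)$ is divisible. By (S2), the algebraic group $H^1_{\dv}[n]$ thus has finitely many $k$-points, and so is finite. Hence $H^1_{\dv}$ is a sum of $l$-divisible groups.

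Put $F=H^1/H^1_{\dv}$. For $l\ne p$, the $l$-primary component of $F$ is finite \'etale, and by (S2) it vanishes for almost all $l$. So $F$ is an algebraic group killed by an integer, and in particular is affine. Let $R$ be as in (a) and $y\in F(R)$. Over some $R'$, the point $y$ comes from a class in $H^1(X_{R'},\cA)$. Write $R'$ as a quotient of a power series ring $P$ over $k$. By (b), and since $F$ is affine, $y_{R'}$ lifts to $F(P)=F_{\red}(P)$. So $y\in F_{\red}(R)$. Thus $F$ is smooth. Its identity component is unipotent because an integer kills it.
\end{proof}

\section{Global duality and its proof}\label{sec:duality}

\subsection{N\'eron models of $1$-motives}
Let $M$ be as in \S\ref{sec:statement}, and put $\Delta=X\setminus U$ and $\cT=j_*T$. Write $M^\vee=[Y'\to G']$, with toric part $T'$. By a \emph{punctual group} we mean the direct image of a finitely generated \'etale group on $\Delta$. For a bounded complex $\cF$ on the smooth site $X_{\sm}$, put
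\[
\cF^\dagger=\tau_{\le0}\RHom_{X_{\sm}}(\cF,\Gm[1]).
\]
We define $\RG(X,\cF)$ through the derived pullback from $X_{\sm}$ to the big fppf site. This pullback commutes with tensor products and preserves smooth group schemes \cite[\S3, Prop.~4.2]{Suz19}. We need the following results of \cite{Suz19}.
\begin{itemize}
\item[(N1)] The complex $\cN(M)$ is represented by smooth group schemes in degrees $-1,0$. The cone of $\cN_0(M)\to\cN(M)$ is a complex of punctual groups in these degrees (Thm.~A and \S1.2).
\item[(N2)] The Poincar\'e biextension extends to the N\'eron models and gives isomorphisms $\cN_0(M^\vee)\cong\cN(M)^\dagger$ and $\cN(M^\vee)\cong\cN_0(M)^\dagger$, functorial in $M$ (Thm.~B, the residue fields being perfect).
\item[(N3)] For $x\in\Delta$, the induced morphism
\[
\RG_x(\hat\cO_x,\cN_0(M^\vee))\to\RG(\hat\cO_x,\cN(M))^{\SD}
\]
on the ind-rational pro-\'etale site of the residue field is an isomorphism modulo every $n\ge1$. This is the local duality of \S6, reduced modulo $n$; the local cohomology functors are those of \cite[\S2.5]{Suz20}.
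\end{itemize}

Choose a connected finite \'etale covering $U'\to U$ that splits $Y$ and $T$. Let $g\colon X'\to X$ be its extension to proper smooth curves. Then $Y$ and $T$ are isogeny factors of powers of $(g_*\Z)_U$ and $(g_*\Gm)_U$. The connected N\'eron model of $(g_*\Gm)_U$ is $g_*\Gm$.

\begin{Lem}\label{lem:negl}
On $X_{\sm}$, the sheaves $R^1j_*Y$, $R^1j_*T$ and $\Coker(\cG_0\to\cA_0)$ are negligible. The kernel of $\cG_0/\cT_0\to\cA_0$ is a punctual group.
\end{Lem}

\begin{proof}
The groups $H^1(-,\Z)$ and $H^1(-,\Gm)$ vanish on open subschemes of regular local schemes. So $R^1j_*$ kills $(g_*\Z)_U$ and $(g_*\Gm)_U$. This proves the claim for the first two sheaves.

Let $d\ge1$ kill $R^1j_*T$. Multiplication by $d$ maps $\cA$ into $\cG/\cT$. The composite $\cA_0\to\cG/\cT\to\cG/(\cT+\cG_0)$ is zero, since its source has connected fibers and its target is \'etale. So $d\cA_0$ lies in the image of $\cG_0$. Finally, the kernel in the statement is the kernel of the map of punctual groups $\cT/\cT_0\to\cG/\cG_0$.
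\end{proof}

\begin{Lem}\label{lem:modn}
Let $\cF$ be $\cN(M)$ or $\cN_0(M)$. On the perfect site, $\RG(X,\cF)/n$ is bounded and algebraic for all $n\ge1$.
\end{Lem}

\begin{proof}
Apply Proposition \ref{prop:isogeny} to multiplication by $n$ on $\cG_0$. By (N1), the other constituents of $\cF/n$ are constructible torsion \'etale sheaves, for which proper base change gives the result.
\end{proof}

\subsection{Duality over ind-rational algebras}
In this subsection we work on $k^{\indrat}_{\proet}$. Here $\bH^i(X,\Gm)=0$ for $i\ge2$ \cite[Prop.~3.1.1]{Suz20}, so the degree defines a trace $\RG(X,\Gm)[1]\to\Z$. For a bounded complex $\cF$ on $X_{\sm}$, cup product and the trace give a duality morphism
\[
\theta(\cF)\colon\RG(X,\cF^\dagger)^{\SD\SD}\to\RG(X,\cF)^{\SD}.
\]
Put $W(\cF)=\Cone(\theta(\cF))_\Q$. This is a contravariant additive functor of $\cF$.

\begin{Prop}\label{prop:modn}
The cone of $\theta(\cN(M))$ is uniquely divisible, and hence equal to $W(\cN(M))$.
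\end{Prop}

\begin{proof}
We follow \cite[Prop.~3.2.1]{Suz20}. Put $C=\RG(X,\cN(M))$ and $D=\RG(X,\cN_0(M^\vee))$. The coefficients are complexes of smooth groups. So \cite[Props.~2.7.5, 2.7.7]{Suz20} give a morphism from the localization triangle
\[
\bigoplus_{x\in\Delta}\RG_x(\hat\cO_x/k,\cN_0(M^\vee))\to D\to\RG(U,M^\vee)
\]
to the triangle
\[
\bigoplus_{x\in\Delta}\RG(\hat\cO_x/k,\cN(M))^{\SD}\to C^{\SD}\to\RG_c(U,M)^{\SD},
\]
where $/k$ denotes Weil restriction from the residue field.

Reduce modulo $n$. The left map is an isomorphism by (N3). The complex $N=(M/n)[-1]$ is a finite flat group scheme over $U$, and the biextension identifies $N'=(M^\vee/n)[-1]$ with its Cartier dual \cite[\S10.2]{Del74}. So the right map is a shift of the finite flat duality isomorphism $\RG(U,N')\cong\RG_c(U,N)^{\SD}[-1]$ of \cite[Thm.~3.1.3]{Suz20}. Hence $D/n\cong C^{\SD}/n$.

By Lemma \ref{lem:modn}, $D/n$ is built from finite \'etale groups and copies of $\Ga$. These are Serre reflexive, so $D/n\cong D^{\SD\SD}/n$.
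\end{proof}

\begin{Lem}\label{lem:W}
Let $\cF_1\to\cF\to\cF_2$ be a distinguished triangle such that the cokernel of $H^0\cF^\dagger\to H^0\cF_1^\dagger$ is negligible. Then $W(\cF_2)\to W(\cF)\to W(\cF_1)$ is distinguished. Moreover, $W$ inverts morphisms with negligible cone, and its vanishing passes to isogeny factors.
\end{Lem}

\begin{proof}
The functor $\RHom(-,\Gm[1])$ preserves triangles. After truncation we get a map $\Cone(\cF_2^\dagger\to\cF^\dagger)\to\cF_1^\dagger$ whose cone is the stated cokernel. The remaining functors in the definition of $W$ preserve triangles, and negligible objects vanish after tensoring with $\Q$. This proves the first claim.

If $\cF_2$ is negligible, then $W(\cF_2)=0$. The cokernel is then negligible too, being a subsheaf of $H^1\RHom(\cF_2,\Gm[1])$. This proves the second claim. The last follows from additivity.
\end{proof}

\begin{Prop}\label{prop:tori}
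We have $W(\cN(Y[1]))=0$ and $W(\cN(T))=0$.
\end{Prop}

\begin{proof}
We first show that $\theta(\Z[1])$ and $\theta(\Gm)$ are isomorphisms. Put $C=\RG(X,\Z)$ and $D=\RG(X,\Gm)[1]$. Let $C'=\tau_{\ge1}C$, and let $D'$ be the fiber of the trace $D\to\Z$. The morphism $D^{\SD\SD}\to C^{\SD}$ commutes with the projections of both sides to $\Z$. So its cone is the cone of a morphism $D'^{\SD\SD}\to C'^{\SD}$.

The complex $C'$ is torsion. So is $D'^{\SD}$, by \eqref{eq:table}, since the cohomology sheaves of $D'$ are $\Gm$ and the Jacobian. The functor $\RHom(\Q,-)$ kills Serre duals of torsion complexes, and therefore kills this cone. But the cone is uniquely divisible by Proposition \ref{prop:modn}. So it is zero, and $\theta(\Z[1])$ is an isomorphism. Taking Serre duals, and using that $D^{\SD}$ is Serre reflexive, we find that $\theta(\Gm)$ is an isomorphism.

In general, we may extend $k$ and replace $X'$ by a component. So assume that $X'$ is geometrically connected and that the points of $X'\setminus U'$ are rational. By Lemma \ref{lem:W}, we may take $Y=(g_*\Z)_U$ and $T=(g_*\Gm)_U$. Then $\cN(Y[1])=g_*\Z[1]$ and $\cN_0(T)=g_*\Gm$, and $\dagger$ interchanges them by (N2). Their pairing is the product on $X'$ followed by the norm $g_*\Gm\to\Gm$, as one checks over $U$. The norm preserves degrees of line bundles. The case already treated, applied to $X'$, therefore gives $W(g_*\Z[1])=W(g_*\Gm)=0$.

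The quotient of $\cN(T)$ by $g_*\Gm$ is a finite sum of sheaves $i_{x*}\Z$ at rational points. By the divisor sequence, $(i_{x*}\Z)^\dagger=i_{x*}\Z$, generated by the class of $\cO(x)$. This line bundle has degree one, so $W(i_{x*}\Z)=0$. As $H^0((g_*\Gm)^\dagger)=0$, Lemma \ref{lem:W} gives $W(\cN(T))=0$.
\end{proof}

\begin{Prop}\label{prop:indrat}
The cone of $\theta(\cN(M))$ is canonically isomorphic to $V$.
\end{Prop}

\begin{proof}
Consider the sequences
\[
\cN(G)\to\cN(M)\to\cN(Y[1]),\qquad \cN(T)\to\cN(G)\to\cN(A).
\]
In each of them, the cone of the first arrow maps to the third term. The cone of this map is a quotient of $R^1j_*Y$ for the first sequence, and a subsheaf of $R^1j_*T$ for the second. Both are negligible by Lemma \ref{lem:negl}.

We check the hypothesis of Lemma \ref{lem:W} using (N2). For the first sequence, $\cN(M)^\dagger\to\cN(G)^\dagger$ is the map
\[
[j_!Y'\to\cG'_0]\to[j_!Y'\to\cA_0^\vee].
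\]
Its cokernel on $H^0$ is negligible by Lemma \ref{lem:negl} for $M^\vee$. For the second sequence, $\cN(T)^\dagger=j_!Y'[1]$ has no $H^0$. Proposition \ref{prop:tori} now gives isomorphisms
\[
W(\cN(M))\xrightarrow{\ \sim\ }W(\cN(G))\xleftarrow{\ \sim\ }W(\cA).
\]
The first term is the cone in question by Proposition \ref{prop:modn}. The last is $V$ by \eqref{eq:Suzuki}. This last identification is unique, since $\RG(X,\cA_0^\vee)^{\SD\SD}_\Q$ lies in degrees $\le0$ and so its shift by $1$ has no non-zero map to $V$.
\end{proof}

\subsection{The pairing over perfect schemes}
In this subsection we work on $k^{\perf}_{\proet}$.

\begin{Lem}\label{lem:Gm}
Let $X'$ be a proper smooth curve over $k$.
\begin{enumerate}
\item The complex $\RG(X',\Z)$ belongs to $\sD$ and is torsion in positive degrees.
\item The sheaf $\bH^2(X',\Gm)$ is zero, and $\bH^i(X',\Gm)$ is uniquely divisible for $i\ge3$. Hence $\RG(X',\Gm)^\circ=\tau_{\le1}\RG(X',\Gm)$, which belongs to $\sD$.
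\end{enumerate}
\end{Lem}

\begin{proof}
The descriptions of cohomology sheaves below can be checked after a finite extension of $k$. So assume that $X'$ is geometrically connected.

(1) We have $\RG(X',\Q)=\Q$ by Proposition \ref{prop:Q}. By proper base change, $\RG(X',\Q/\Z)$ is bounded, with torsion \'etale cohomology of cofinite type. So $\bH^0(X',\Z)=\Z$, and the higher sheaves are torsion \'etale of cofinite type.

(2) The sheaves in degrees $0$ and $1$ are the perfections of $\Gm$ and of $\Pic_{X'/k}$. Together with Proposition \ref{prop:isogeny}, this shows that $(\tau_{\ge2}\RG(X',\Gm))/n$ is algebraic. It vanishes on ind-rational algebras, so it is zero. This proves unique divisibility.

Now take a $\Gm$-gerbe on $X'_S$. Its Weil restriction to $S$, the stack of its trivializations, is algebraic and locally of finite presentation. This is \cite[Thm.~1.3]{HR19}, which applies to Weil restrictions of finitely presented stacks with affine stabilizers along proper flat finitely presented maps. The stack is smooth over $S$, since the obstructions to lifting lie in second cohomology groups of quasi-coherent sheaves on a relative curve. It surjects onto $S$ by Tsen's theorem. So it has sections \'etale locally, and $\bH^2(X',\Gm)=0$.
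\end{proof}

\begin{Prop}\label{prop:inD}
Let $\cF$ be $\cN(M)$ or $\cN_0(M)$.
\begin{enumerate}
\item The map $\bH^i(X,\cT_0)_\Q\to\bH^i(X,\cF)_\Q$ is surjective for $i=1$ and bijective for $i\ge2$.
\item We have $\RG(X,\cF)^\circ\in\sD$ and $r(\RG(X,\cF)^\circ)=r\RG(X,\cF)$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $\cF'=\Cone(\cT_0\to\cF)$. By (N1) and Lemma \ref{lem:negl}, it is an iterated extension of $\cA_0$, of $j_*Y[1]$, of punctual groups in degrees $\le0$, and of negligible objects.

For each of these pieces, the complex $\RG(X,-)$ is torsion in positive degrees and becomes negligible in the Verdier quotient by $\sD$. For $\cA_0$ this is Theorem \ref{thm:rep}(2), with (S1) and (S2). For $j_*Y$, which is an isogeny factor of a power of $g_*\Z$, it is Lemma \ref{lem:Gm}(1). For the other pieces it is clear. So $\RG(X,\cF')$ has the same two properties. The first property gives (1), and hence a distinguished triangle
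\[
\RG(X,\cT_0)^\circ\to\RG(X,\cF)^\circ\to\RG(X,\cF').
\]

The group $\cT_0$ is an isogeny factor of a power of $g_*\Gm$. By Lemma \ref{lem:Gm}(2), the first term of the triangle is negligible modulo $\sD$. Therefore so is the middle term $E$. On the other hand, $E/n\in\sD$ by Lemma \ref{lem:modn}, so every positive integer is invertible on $E$ modulo $\sD$. Thus $E$ vanishes in the quotient, and $E\in\sD$ because $\sD$ is thick.

The last assertion follows from (1), since $\bH^i(X',\Gm)$ vanishes on ind-rational algebras for $i\ge2$.
\end{proof}

Let $C$ and $D$ be as in Theorem \ref{thm:duality}, formed on $k^{\perf}_{\proet}$. Put $\Omega=\RG(X,\Gm)[1]$. The degree defines a morphism $\tau_{\le0}\Omega\to\Z$.

\begin{Prop}\label{prop:lift}
The cup product $D\otimes^LC\to\Omega$ lifts uniquely to $\tau_{\le0}\Omega$.
\end{Prop}

\begin{proof}
By Lemma \ref{lem:Gm}(2), the complex $J=\tau_{\ge1}\Omega$ is uniquely divisible and lies in degrees $\ge2$. The complexes $C_\Q$ and $D_\Q$ lie in degrees $\le1$. Hence
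\begin{gather*}
\Hom(D\otimes^LC,J[-1])=0,\\
\Hom(D\otimes^LC,J)=\Hom(H^1D_\Q\otimes H^1C_\Q,\,H^2J).
\end{gather*}
The first equality gives uniqueness. The obstruction to existence lies in the second group.

By Proposition \ref{prop:inD}(1), the sheaves $H^1D_\Q$ and $H^1C_\Q$ are quotients of $\bH^1(X,\cT'_0)_\Q$ and $\bH^1(X,\cT_0)_\Q$. So it suffices to see that the pairing of coefficients vanishes on $\cT'_0\otimes^L\cN(T)$. By (N2), this restriction is obtained by applying $\cN_0$ to the composite $T'\to M^\vee\to T^\vee=Y'[1]$. That composite is zero.
\end{proof}

Composing the lift with the degree gives the pairing $D\otimes^LC\to\Z$. Since $rJ=0$, it restricts to the pairing used in Proposition \ref{prop:indrat}.

\subsection{Main theorem}

\begin{proof}[Proof of Theorem \ref{thm:duality}]
The assertions about omitting $\circ$ follow from Theorem \ref{thm:rep}(1) and Proposition \ref{prop:inD}(2). On $k^{\indrat}_{\proet}$, the theorem is then Proposition \ref{prop:indrat}.

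On $k^{\perf}_{\proet}$, we have just constructed the pairing, and $C,D\in\sD$ by Proposition \ref{prop:inD}. Proposition \ref{prop:transfer} gives the triangle.

Finally, form $C$ and $D$ on $k_{\proet}$. The functor $r'$ commutes with $\RG$ and with $\circ$. Since $\rho\Z=\Z$, the pairing of $r'C$ with $r'D$ extends uniquely, by adjunction, to $D\otimes^LC\to\Z$. Apply $\rho$ to the triangle on the perfect site. By Proposition \ref{prop:rho}, the result is the required triangle.
\end{proof}

\section{Some more results}\label{sec:more}

\subsection{Non-existence of a trace on the full complex}

\begin{proof}[Proof of Theorem \ref{thm:notrace}]
By Proposition \ref{prop:rho}, a trace on the perfect site would give one on $k_{\proet}$. So we work on $k_{\proet}$, and we may assume $k=\bar k$. Put $\Omega=\RG(X,\Gm)[1]$ and suppose that $t\colon\Omega\to\Z$ induces the degree. A line bundle of degree one defines a section $\Z\to\Omega$ of $t$. For $S$ of finite type, \cite[Cor.~5.1.6]{BS15} gives $R\Gamma(S,\Omega)=R\Gamma(X_S,\Gm)[1]$ and identifies $R\Gamma(S,\Z)$ with \'etale cohomology.

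Let $S$ be a neighborhood of the origin $s$ in the surface
\[
xyz+x^4+y^4+z^4=0,
\]
and let $f\colon\tilde S\to S$ be the blow-up of $s$. Its exceptional fiber $f_0\colon\Theta\to s$ is the triangle $xyz=0$ in $\mathbf P^2$. Each of the three charts has the form $vw+u(1+v^4+w^4)=0$, which is smooth along $u=0$. After shrinking $S$, we may thus assume that $\tilde S$ is smooth and connected. Then $S$ is normal, being a hypersurface with an isolated singularity.

For a complex $E$ on $k_{\proet}$, put
\[
E(f)=\Cone\bigl(R\Gamma(S,E)\to R\Gamma(\tilde S,E)\bigr)_\Q,
\]
and define $E(f_0)$ in the same way. We have $\Z(f)=0$ by normality, whereas $H^1\Z(f_0)=H^1(\Theta,\Q)=\Q$. So the composite
\[
H^1\Omega(f)\to H^1\Omega(f_0)\xrightarrow{\ t\ }H^1\Z(f_0)=\Q
\]
is zero. Its second arrow is surjective, because $t$ has a section. We obtain a contradiction by showing that the first arrow is surjective too.

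Let $P=R^1(\mathrm{id}_X\times f)_*\Gm$ and $P_0=R^1(\mathrm{id}_X\times f_0)_*\Gm$. Both are \'etale sheaves on $X=X\times s$. In degree zero both direct images are $\Gm$, and in degrees $\ge2$ they are torsion. For $f$, this holds because $H^i(-,\Gm)$ is torsion on regular noetherian schemes for $i\ge2$ \cite{Gro68}. For $f_0$, it follows from the same fact and the normalization sequence of $\Theta$. Hence
\[
\Omega(f)=R\Gamma(X,P_\Q),\qquad\Omega(f_0)=R\Gamma(X,(P_0)_\Q).
\]
Sheaves of $\Q$-vector spaces on a curve have no second cohomology. So it suffices to prove that $P\to P_0$ is surjective.

Let $Z$ be the strict henselization of $X_S$ at a closed point of $X\times s$, and let $Z_0\subset Z$ be that of $X$. The stalk of $P_0$ is $\Pic(Z_0\times\Theta)\cong\cO(Z_0)^\times\times\Z^3$. It is generated by the classes of the sections $\sigma$ of the smooth locus of $Z_0\times\Theta\to Z_0$. Lift a local equation of $\sigma$ at its closed point $e$ to a function $h$ on a neighborhood of $e$ in $Z\times_S\tilde S$. The divisor $h=0$ is quasi-finite over $Z$ at $e$. Since $Z$ is henselian, its connected component through $e$ is finite over $Z$. This component is thus a Cartier divisor on $Z\times_S\tilde S$, and it restricts to $\sigma$. Hence $P\to P_0$ is surjective.
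\end{proof}

In particular, the complex $J$ in the proof of Proposition \ref{prop:lift} is non-zero, although it vanishes on every field.

\subsection{The connected part and the divisible part}
We return to the ind-rational site and assume $k=\bar k$. In \cite[Rmk.~3.4.2]{Suz20} it is left open whether $\bH^1(X,\cA)_0\cap\bH^1(X,\cA)_{\dv}$ always vanishes. The following case is singled out there as undecided.

\begin{Prop}\label{prop:mix}
Let $X$ be a supersingular elliptic curve, let $B/k$ be a simple abelian surface of $p$-rank one, and let $A=B_K$. Then
\[
\bH^1(X,\cA)_0\cap\bH^1(X,\cA)_{\dv}\cong(\Z/p\Z)^2 .
\]
\end{Prop}

\begin{proof}
For an abelian variety $B'/k$, put $\Sigma(B')=H^0(\RG(X,B')\otimes^L\Q/\Z)$. Its $p$-primary part is $\bH^1(X,B'[p^\infty])$, and there is an exact sequence
\[
0\to\Hom(X,B')\otimes\Q/\Z\to\Sigma(B')\to\bH^1(X,B')\to0 .
\]
As $\Hom(X,B)=0$, we have $\Sigma(B)=\bH^1(X,\cA)$. Moreover,
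\[
B[p^\infty]\cong X[p^\infty]\times\mu_{p^\infty}\times\Q_p/\Z_p.
\]
The last two factors have trivial $\bH^1$, because $X$ is supersingular. So $\Sigma(B)$ and $\Sigma=\Sigma(X)$ have the same $p$-primary part. Identity components are $p$-primary, so it suffices to compute $\Sigma_0\cap\Sigma_{\dv}$.

The surface $X\times X$ has Picard number $6$, equal to its second Betti number. So for $B'=X$ the sheaf $\bH^1(X,B')$ has no divisible part \cite[Rmk.~3.4.2]{Suz20}. With $\Lambda=\End(X)$, we get $\Sigma_{\dv}=\Lambda\otimes\Q/\Z$. The proof of \cite[Prop.~3.3.3]{Suz20} gives maps
\[
\Lambda\otimes\hat\Z\to\bigl((\pi_0\Sigma)_{\dv}\bigr)^{\PD}\to(\Lambda\otimes\Q/\Z)^{\PD}
\]
whose composite is the height pairing. The first is injective, and its cokernel is the Tate module of $\bH^1(X,B'^\vee)$, which is zero here. The second is dual to $\Sigma_{\dv}\to(\pi_0\Sigma)_{\dv}$, whose kernel is $\Sigma_0\cap\Sigma_{\dv}$. Hence this intersection is dual to the discriminant group of the height pairing on $\Lambda$.

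Up to sign, that pairing is $(a,b)\mapsto\mathrm{Trd}(a\bar b)$. The ring $\Lambda$ is a maximal order in the quaternion algebra over $\Q$ ramified at $p$ and $\infty$. So the discriminant group is $(\Z/p\Z)^2$.
\end{proof}

\begin{thebibliography}{BLR90}

\bibitem[Ana73]{Ana73} S.~Anantharaman, \emph{Sch\'emas en groupes, espaces homog\`enes et espaces alg\'ebriques sur une base de dimension 1}, M\'em. Soc. Math. France \textbf{33} (1973), 5--79.

\bibitem[AM76]{AM76} M.~Artin and J.~S. Milne, \emph{Duality in the flat cohomology of curves}, Invent. Math. \textbf{35} (1976), 111--129.

\bibitem[AM77]{AM77} M.~Artin and B.~Mazur, \emph{Formal groups arising from algebraic varieties}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977), 87--131.

\bibitem[BS15]{BS15} B.~Bhatt and P.~Scholze, \emph{The pro-\'etale topology for schemes}, Ast\'erisque \textbf{369} (2015), 99--201.

\bibitem[BLR90]{BLR90} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

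\bibitem[BO]{BO} D.~Bragg and M.~Olsson, \emph{Representability of cohomology of finite flat abelian group schemes}, arXiv:2107.11492.

\bibitem[Bre81]{Bre81} L.~Breen, \emph{Extensions du groupe additif sur le site parfait}, Surfaces alg\'ebriques, Lecture Notes in Math. 868, Springer, 1981, 238--262.

\bibitem[dJ96]{dJ96} A.~J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES \textbf{83} (1996), 51--93.

\bibitem[Del74]{Del74} P.~Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES \textbf{44} (1974), 5--77.

\bibitem[GS22]{GS22} T.~H. Geisser and T.~Suzuki, \emph{Special values of $L$-functions of one-motives over function fields}, J. Reine Angew. Math. \textbf{793} (2022); arXiv:2009.14504.

\bibitem[GA09]{GA09} C.~D. Gonz\'alez-Avil\'es, \emph{Arithmetic duality theorems for 1-motives over function fields}, J. Reine Angew. Math. \textbf{632} (2009), 203--231.

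\bibitem[Gro68]{Gro68} A.~Grothendieck, \emph{Le groupe de Brauer II}, Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968, 67--87.

\bibitem[HR19]{HR19} J.~Hall and D.~Rydh, \emph{Coherent Tannaka duality and algebraicity of Hom-stacks}, Algebra Number Theory \textbf{13} (2019), 1633--1675.

\bibitem[HS05]{HS05} D.~Harari and T.~Szamuely, \emph{Arithmetic duality theorems for 1-motives}, J. Reine Angew. Math. \textbf{578} (2005), 93--128.

\bibitem[Mil06]{Mil06} J.~S. Milne, \emph{Arithmetic duality theorems}, second ed., BookSurge, 2006.

\bibitem[Ray70]{Ray70} M.~Raynaud, \emph{Faisceaux amples sur les sch\'emas en groupes et les espaces homog\`enes}, Lecture Notes in Math. 119, Springer, 1970.

\bibitem[Sch19]{Sch19} P.~Scholze, \emph{Lectures on condensed mathematics} (joint work with D.~Clausen), Bonn, 2019.

\bibitem[SGA4]{SGA4} M.~Artin, A.~Grothendieck and J.-L. Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas, Tome 3}, Lecture Notes in Math. 305, Springer, 1973.

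\bibitem[Suz14]{Suz14} T.~Suzuki, \emph{Grothendieck's pairing on N\'eron component groups: Galois descent from the semistable case}, Kyoto J. Math. \textbf{60} (2020); arXiv:1410.3046.

\bibitem[Suz19]{Suz19} T.~Suzuki, \emph{N\'eron models of 1-motives and duality}, Kodai Math. J. \textbf{42} (2019); arXiv:1806.07641.

\bibitem[Suz20]{Suz20} T.~Suzuki, \emph{Duality for cohomology of curves with coefficients in abelian varieties}, Nagoya Math. J. \textbf{240} (2020); arXiv:1803.09291.

\end{thebibliography}

\end{document}
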